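\documentclass[aps,prd,twocolumn,nofootinbib,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Timed displaced vertices of sterile neutrinos from an axionlike particle at Belle II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sterile neutrinos $N$ heavier than 2~GeV that emerge from $B\to Ka$, $a\to NN$, with $a$ an axionlike particle (ALP), move slowly through the Belle~II detector. We propose to measure the time of their displaced decay with the time-of-propagation counter. Using conservation laws, we show that a neutral Standard-Model particle from the collision point that releases as much energy as a fully reconstructed $N$ must reach the vertex earlier, by at least 23\% of the proper decay time of the $N$. The vertex time also turns the decays $N\to ll'\nu$ into a mass peak. This permits a single-vertex search that includes the multi-pion and leptonic channels and needs no prompt kaon. We compute its acceptance analytically. With the couplings, detector model and three-event criterion of the best existing Belle~II projection, the reach in $|V_{eN}|^2$ improves by a factor of 6.5 to 12. At the most favorable benchmark it moves from $7\times10^{-8}$ to $6\times10^{-9}$. One vertex suffices to measure the sterile-neutrino mass and, together with a charged kaon, the ALP mass.
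\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A light particle with feeble couplings can escape conventional collider searches by decaying far from where it was made. GeV-scale sterile neutrinos are a standard example. If their mixing with the active neutrinos governs both production and decay, signal rates fall very quickly as the mixing decreases. An axionlike particle (ALP) coupled to sterile neutrinos~\cite{Alves} provides a source that is independent of the mixing.

Wang, Zhang and Liu~\cite{WZL} studied the chain $B^+\to K^+a$, $a\to NN$ at Belle~II. Their more sensitive search, called 1DV, asks for one displaced vertex (DV). With 50~ab$^{-1}$ it reaches $|V_{eN}|^2$ slightly below $10^{-7}$. To our knowledge this remains the best Belle~II projection for the process. The model has also been examined for $D$-meson decays at a tau-charm factory~\cite{STCF}, which involves lighter sterile neutrinos, and for SHiP and the LHC far detectors~\cite{WZLfar}. The largest of those future detectors would reach smaller mixings than Belle~II, and our comparison is not with them.

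The 1DV search is limited by the way it avoids background. To escape photon conversions~\cite{JP}, it keeps little more than $N\to e\rho$, about one decay in eight. It also omits neutral $B$ mesons and the innermost 10~cm of the detector. For a measurement of both new masses, Ref.~\cite{WZL} turns to a much less sensitive two-vertex search.

We remove these restrictions by using the time of the vertex. Timing of long-lived particles has been proposed at higher energies, both for background rejection~\cite{LLW} and for mass reconstruction~\cite{Flowers,Aleksan}, and our mass variable applies the latter idea. Belle~II has met the effect as a nuisance: its search for a long-lived scalar left the time-of-propagation (TOP) counter out of part of the particle identification, because the flight time of the scalar made its daughters look heavier~\cite{BelleIIS}. Inclusive multi-track DVs at $B$ factories were proposed in Ref.~\cite{Acevedo}. Dilepton DVs of directly produced sterile neutrinos, with conversions suppressed by angular cuts, were studied in Ref.~\cite{Bolton}. The value of multi-hadron sterile-neutrino decays was stressed in Ref.~\cite{SD}.

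Our new ingredients are a lower bound on the delay of the signal relative to neutral Standard-Model (SM) particles, including slow ones, a search built on that bound, and an analytic expression for the acceptance. All numbers follow from explicit formulas and low-order quadrature. We have not simulated the detector. As in Ref.~\cite{WZL}, the absence of residual background is an assumption, and we state how far it can be relaxed.

Section~\ref{sec:model} gives the model and the decay rates. Section~\ref{sec:search} defines the search and derives the timing bounds. The yield is computed in Sec.~\ref{sec:comp} and evaluated in Sec.~\ref{sec:results}, and Sec.~\ref{sec:summary} concludes. We set $c=1$, so that 1~ns corresponds to 30~cm.

\section{Theoretical model and existing constraints}\label{sec:model}

We use the model of Ref.~\cite{WZL}, whose relevant interactions are
\begin{equation}
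\mathcal L\supset\frac{\partial_\mu a}{\Lambda}\Big[\big(g^d_{3,2}\,\bar b\gamma^\mu P s+\text{h.c.}\big)+g_N\overline N\gamma^\mu\gamma_5N\Big],
\end{equation}
with $P$ one of the chiral projectors. The Majorana fermion $N$ mixes with $\nu_e$ only. For $g_N/\Lambda=10^{-3}$~GeV$^{-1}$ the ALP decays promptly and exclusively to $NN$. We keep the benchmark $g^d_{3,2}/\Lambda=10^{-9}$~GeV$^{-1}$, for which~\cite{WZL}
\begin{equation}
\mathcal B\equiv\text{Br}(B^+\to K^+a)=
\begin{cases}2.3\times10^{-7},& m_a=4.2\text{ GeV},\\ 1.3\times10^{-7},& m_a=4.7\text{ GeV}.\end{cases}
\end{equation}
These values are two orders of magnitude below the measured $B^+\to K^+\nu\bar\nu$ branching ratio~\cite{Knunu}. Our improvement factors do not depend on $\mathcal B$. We consider $2\text{ GeV}\le m_N<m_a/2$. This range lies above the charm threshold, where the existing limits on $|V_{eN}|^2$ compiled in Ref.~\cite{WZL} are comparatively weak.

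By isospin, $B^0\to K^0a$ has the same partial width as the charged mode, up to a phase-space factor of at least 0.98. Including it multiplies the number of ALPs by
\begin{equation}
\xi=1+0.98\times\frac{0.486}{0.514}\times\frac{1.517}{1.638}=1.86,
\end{equation}
where the two ratios are those of the $\Upsilon(4S)$ branching fractions and of the $B$ lifetimes~\cite{PDG}. We neglect $B\to K^*a$, which is closed at $m_a=4.7$~GeV.

We write the partial widths of $N$, summed over charge-conjugate final states, as
\begin{eqnarray}
\Gamma_f&=&2R_f|V_{eN}|^2\,\Gamma_0,\\
\Gamma_0&=&\frac{G_F^2m_N^5}{192\pi^3}=1.158\Big(\frac{m_N}{\text{GeV}}\Big)^5\text{cm}^{-1}.\nonumber
\end{eqnarray}
For a charged meson $M$ and $y=m_M^2/m_N^2$ one has~\cite{Bondarenko}
\begin{equation}
R_{eM}=\frac{C_M}{m_N^2}(1-y)^2\times\begin{cases}1,&\text{spin }0,\\1+2y,&\text{spin }1,\end{cases}
\end{equation}
with $C_M=12\pi^2|V_{\rm CKM}|^2f_M^2$. The measured $\tau$ branching ratios give $C_\rho=4.99$ and $C_K=0.145$~GeV$^2$, and the decay constants give $C_D=0.26$ and $C_{D_s}=7.03$~GeV$^2$~\cite{PDG}. The channels of the 1DV search amount to
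\begin{equation}
R_{\rm 1DV}=R_{e\rho}+R_{eK}+\tfrac12\big(R_{eD}+R_{eD_s}\big).
\end{equation}
The factor $\tfrac12$ is a generous allowance for the requirement of three charged pions imposed in Ref.~\cite{WZL}. The three-prong $e\tau\nu$ channel used there adds less than 0.002.

We use two larger classes of decays. The first is an electron plus pions. The inclusive $u\bar d$ rate is $R=3|V_{ud}|^2k$, with a QCD factor $k=1.15$--$1.17$ at these masses (see Refs.~\cite{Bondarenko,SD} and the calculation of Kretz and Nierste quoted in the latter). Hence $R\simeq3.3$. Final states with a kaon pair are about 1\% of the corresponding $\tau$ decays. We allow 8\% for them and take
\begin{equation}
R_{\rm SL}=3.0,
\end{equation}
with an uncertainty of about 10\% from the hadronic description~\cite{SD}.

The second class is $ll'\nu$ with $l,l'=e,\mu$. For massless leptons the channels $e\mu\nu$, $ee\nu$ and $\mu\mu\nu$ have $R=1$ and $R=(1\pm4s_W^2+8s_W^4)/4$, respectively~\cite{Bondarenko}. With $s_W^2=0.231$ these sum to 1.71, which the muon mass lowers to 1.68. We will require $m_{ll'}>0.5$~GeV. Each term of the squared amplitudes has the form $(p_N\cdot p_l)(p_\nu\cdot p_{l'})$. The variable $x=2E_\nu/m_N=1-m_{ll'}^2/m_N^2$ therefore follows the Michel spectrum $2x^2(3-2x)$, and integration gives
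\begin{equation}
R_{\rm L}=1.68\,x_0^3(2-x_0),\qquad x_0=1-\frac{(0.5\text{ GeV})^2}{m_N^2}.
\end{equation}

Table~\ref{tab:in} lists these rates. For reference, all visible decays together have $R\simeq7.3$: 1.7 from leptons, 3.5 from the light-quark charged current, 1.8 from the hadronic neutral current and at most 0.3 from charm. The invisible decays have $R=1$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_a$ & $m_N$ & $\eta_a$ & $\eta_N$ & $\gamma_{\max}$ & $R_{\rm 1DV}$ & $R_{\rm SL}+R_{\rm L}$\\ \hline
4.2 & 2.00 & 0.2035 & 0.3149 & 1.39 & 1.20 & 4.47\\
4.7 & 2.00 & 0.0609 & 0.5833 & 1.53 & 1.20 & 4.47\\
4.7 & 2.10 & 0.0609 & 0.4832 & 1.42 & 1.12 & 4.49\\
4.7 & 2.20 & 0.0609 & 0.3672 & 1.31 & 1.05 & 4.51\\
4.7 & 2.30 & 0.0609 & 0.2081 & 1.19 & 0.99 & 4.52\\
4.7 & 2.33 & 0.0609 & 0.1309 & 1.15 & 0.97 & 4.53
\end{tabular}
\end{ruledtabular}
\caption{Benchmark masses in GeV, the rapidities and maximal Lorentz factor of Sec.~\ref{sec:search}, and the reduced decay rates.}
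\label{tab:in}
\end{table}

\section{The Belle II experiment and search strategies}\label{sec:search}

Belle~II collides 7~GeV electrons with 4~GeV positrons, and 50~ab$^{-1}$ corresponds to $N_{B^+B^-}=2.827\times10^{10}$ charged pairs. We neglect the crossing angle, initial-state radiation and the small kinematic differences between the charged and neutral modes. Four boosts lead from the laboratory to the rest frame of $N$. Their rapidities are
\begin{eqnarray}
\eta_\Upsilon=\tfrac12\ln\tfrac74=0.2798,&\quad&\eta_B=0.0634,\nonumber\\
\sinh\eta_a=\frac{p_a}{m_a},&\quad&\cosh\eta_N=\frac{m_a}{2m_N},
\end{eqnarray}
where $p_a=0.861$ $(0.286)$~GeV is the ALP momentum in the $B$ frame for $m_a=4.2$ $(4.7)$~GeV. Rapidities obey the triangle inequality, so the laboratory Lorentz factor of $N$ satisfies
\begin{equation}
\gamma\le\gamma_{\max}=\cosh(\eta_\Upsilon+\eta_B+\eta_a+\eta_N)<1.53.\label{eq:gmax}
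\end{equation}

The TOP counter surrounds the drift chamber and covers roughly 70\% of the solid angle seen from the central region. Its photon sensors and electronics have a resolution of about 50~ps~\cite{TOP}. It is already used to determine the collision time~\cite{Staric}, which in our events is supplied by the tracks of the other $B$ meson. The TOP time of a displaced track, less its flight time from the vertex, gives the vertex time $t$. We assume a resolution $\sigma_t=50$~ps, or 1.5~cm, and consider 100~ps in Sec.~\ref{sec:results}.

Let $d$, $r$ and $z$ be the total, transverse and longitudinal displacements of the vertex from the interaction point (IP). A parent with velocity $\beta$ has lived for a proper time $s=d/(\beta\gamma)$, and $t=\gamma s$. Our timed-DV (TDV) search requires at least one vertex with
\begin{eqnarray}
&1<r<80\text{ cm},\qquad -40<z<120\text{ cm},&\nonumber\\
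&s>s_0=30\text{ cm},\qquad\gamma<1.53.&\label{eq:cuts}
\end{eqnarray}
The first line is the volume that Ref.~\cite{WZL} adopts when a second vertex is available to suppress background. Here the time plays that role. We require neither a prompt kaon nor a reconstruction of the other $B$ meson. There are two signal regions.
\begin{enumerate}
\item Semi-leptonic (SL). The vertex consists of an electron and pions, including reconstructed $\pi^0$'s. Its momentum points away from the IP and its mass lies in a narrow window around $m_N$. The momentum determines $\gamma$ and $s$, and we require $|t-\gamma s|<2\sigma_t$.
\item Leptonic (L). The vertex consists of two identified leptons with $m_{ll'}>0.5$~GeV. Here $\gamma$ and $s$ follow from $\beta=d/t$. The mass $m_{\rm rec}$ of Eq.~\eqref{eq:mrec} must lie in a window around $m_N$.
\end{enumerate}

The neutral SM particles that can travel from the IP to such a vertex are photons, neutral kaons, and $n$, $\Lambda$, $\Xi^0$ with their antiparticles. For a photon $t=d$, whereas Eq.~\eqref{eq:cuts} implies
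\begin{equation}
t-d=s\Big(\gamma-\sqrt{\gamma^2-1}\Big)>0.37\,s>11\text{ cm}.\label{eq:photon}
\end{equation}
A conversion is thus more than $7\sigma_t$ earlier than the signal, however its tracks are identified.

Hadrons can be slow, so a delay relative to light does not remove them. The main danger is an antineutron, which can release about 2~GeV when it annihilates in material. We now show that, in the SL region, a hadron cannot be both energetic enough and slow enough.

Let a neutral hadron $X$ with Lorentz factor $\gamma_X\le2.5$ decay, or strike a nucleus at rest. Let $E$ be the energy of the leptons, photons and pions produced at the vertex, and let $m_n$ be the neutron mass. Neglecting nuclear binding energies,
\begin{equation}
E\le(1+\gamma_X)\,m_n.\label{eq:energy}
\end{equation}
There are two cases to check. If no target nucleon is annihilated, baryon-number conservation gives $E\le\gamma_Xm_X\le\gamma_Xm_{\Xi^0}$. This implies Eq.~\eqref{eq:energy}, because $2.5\,(m_{\Xi^0}-m_n)<m_n$. If $X$ is an antibaryon of strangeness $S$ and annihilates a nucleon, at least $S$ kaons are produced, so that $E\le\gamma_Xm_X+m_n-Sm_K$. For $\bar n$ this is Eq.~\eqref{eq:energy}. For $\bar\Lambda$ and $\bar\Xi^0$ it is stronger, because $2.5\,(m_\Lambda-m_n)<m_K$ and $2.5\,(m_{\Xi^0}-m_n)<2m_K$. Mistaking a pion for an electron only lowers the measured energy.

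An SL candidate has $E=\gamma m_N$ with $m_N/m_n>2.128$. Equation~\eqref{eq:energy} then forces
\begin{equation}
\gamma_X\ge\gamma_0\equiv2.128\,\gamma-1.
\end{equation}
This holds for $\gamma_X>2.5$ as well, since $\gamma_0<2.26$. The hadron reaches the vertex at $t_X=d/\beta_X=s\sqrt{\gamma^2-1}/\beta_X$, with $\beta_X^2\ge1-\gamma_0^{-2}$. For $0<\delta<1$, squaring shows that $\gamma s-t_X\ge\delta\,s$ whenever
\begin{equation}
1+\delta^2-2\delta\gamma\ge\Big(\frac{\gamma-\delta}{\gamma_0}\Big)^2.\label{eq:cond}
\end{equation}
Take $\delta=0.23$. The left side is linear in $\gamma$. The ratio on the right is a positive constant plus a positive multiple of $1/\gamma_0$, so its square is convex. It is therefore enough to check the endpoints. At $\gamma=1$ the inequality reads $0.593\ge0.466$, and at $\gamma=1.53$ it reads $0.349\ge0.332$. We conclude that
\begin{equation}
\gamma s-t_X\ge0.23\,s.\label{eq:gap}
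\end{equation}

For $m_a=4.7$~GeV and $m_N\ge2.3$~GeV we can tighten the cut to $\gamma<1.2$ without losing signal, and take $\gamma_0=2.447\gamma-1$. With $\delta=0.42$ the left side of Eq.~\eqref{eq:cond} is at least 0.168 and the right side at most 0.163. The gap is then at least $0.42\,s$.

Even at $s=s_0$, a hadron thus needs a timing error of at least $2.6\sigma_t$ to enter the SL window, and at least $6.4\sigma_t$ for these heavier masses. The margin grows linearly with $s$. This rejection comes in addition to the particle identification and the mass window on which the 1DV search relies.

In the L region, the measured position and time give the four-velocity $u=(t,\vec d\,)/s$ of the parent. With $Q$ the dilepton four-momentum, define
\begin{equation}
m_{\rm rec}=u\cdot Q+\sqrt{(u\cdot Q)^2-Q^2}.\label{eq:mrec}
\end{equation}
In the parent rest frame this is $E_Q+|\vec Q|$. The unseen system has momentum $-\vec Q$ there, and hence energy at least $|\vec Q|$. For any decay in flight, $m_{\rm rec}$ is therefore at most the parent mass, with equality if the unseen system is massless. The signal peaks at $m_N$, while the SM decays end at $m_{\Xi^0}=1.31$~GeV. Assigning a lepton mass to a hadron does not spoil this. Indeed, $m_{\rm rec}$ is the maximum of $k\cdot Q$ over null vectors with $k\cdot u=1$, and each $k\cdot Q$ decreases when a laboratory energy is lowered at fixed momentum. Kaon decays also fail the cut on $m_{ll'}$.

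A timing error $\sigma_t$ shifts the rapidity of $u$ by $\beta\gamma\sigma_t/s$, and it changes $\ln m_{\rm rec}$ by no more than that. This is below 6\% everywhere, and 0.35\% for the typical near-threshold values $\beta\gamma=0.35$ and $s=150$~cm.

These arguments do not cover every background. They say nothing about non-Gaussian timing errors, accidental combinations, rescattered or out-of-time particles, or nuclear fragments and kaons taken for pions. In the L region they also leave antineutron annihilations with two misidentified pions or a rare lepton pair, which must be removed by lepton identification and vetoes on further activity. We therefore quote the better protected SL region separately.

\section{Computation}\label{sec:comp}

\subsection{Computation of $N_S$}

We adopt the displaced-tracking efficiency $L(r)=1-r/(80\text{ cm})$ and the flat identification efficiency $\epsilon=0.1$ of Ref.~\cite{WZL}. There, $\epsilon$ covers all particles of the signal $B$ meson, including the prompt kaon. We drop the kaon but need one timed track, and we assume that the same value applies.

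The proper time $s$ has density $\Gamma_Ne^{-\Gamma_Ns}$. On the sensitivity contours below, $1/\Gamma_N$ exceeds 40~m for the 1DV search and 250~m for the TDV search, while $s$ is typically 1--2~m. We drop the exponential, which slightly favors the 1DV search. Each ALP yields two sterile neutrinos, so
\begin{equation}
N_S=2N_{B^+B^-}\,\xi\,\mathcal B\cdot2\,\epsilon\,\lambda\cdot2R\,|V_{eN}|^2\Gamma_0.\label{eq:NS}
\end{equation}
Here $\lambda=\langle\int L\,ds\rangle$ is the mean efficiency-weighted proper time spent in the signal region. For the 1DV search, $\xi=1$ and $R=R_{\rm 1DV}$. Setting $N_S=3$ gives
\begin{equation}
|V_{eN}|^2=\frac{8.81\times10^{-4}}{\xi\,R\,(\lambda/\text{cm})\,(m_N/\text{GeV})^5}\cdot\frac{1.3\times10^{-7}}{\mathcal B}.\label{eq:reach}
\end{equation}

\subsection{Computation of the acceptance}

Let $N$ have rapidity $\eta$ and polar angle $\theta$ in the $\Upsilon(4S)$ frame. Its laboratory four-velocity has the components
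\begin{eqnarray}
u_T&=&\sinh\eta\sin\theta,\nonumber\\
u_z&=&1.0394\sinh\eta\cos\theta+0.2835\cosh\eta,
\end{eqnarray}
and $r=u_Ts$, $z=u_zs$. With lengths in cm, the trajectory is accepted for $r_1<r<r_2$, where
\begin{eqnarray}
r_1&=&\begin{cases}10,&\text{1DV},\\ \max(1,\,s_0u_T),&\text{TDV},\end{cases}\nonumber\\
r_2&=&\min\big(80,\;z_*u_T/|u_z|\big),
\end{eqnarray}
with $z_*=120$ for $u_z>0$ and $z_*=40$ otherwise. Put $F(r)=(80-r)^2/160$, so that $F'=-L$. Then $\int L\,ds=[F(r_1)-F(r_2)]_+/u_T$, where the subscript denotes the positive part.

The $B$ meson and the ALP are spinless, and we treat the $\Upsilon(4S)$ decay as isotropic. The angular measure is then $\frac12\sin\theta\,d\theta$, and its factor $\sin\theta$ cancels against $u_T$. At fixed $\eta$ the angular average is $\pi\Phi(\eta)/(2\sinh\eta)$, with
\begin{equation}
\Phi(\eta)=\frac1\pi\int_0^\pi\big[F(r_1)-F(r_2)\big]_+\,d\theta.\label{eq:Phi}
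\end{equation}

To average over $\eta$, consider a particle of rapidity $\eta_1$ emitted isotropically in a frame of rapidity $\eta_2\le\eta_1$. Its resulting $\cosh\eta$ is linear in the cosine of the emission angle. Thus $\eta$ has density $\sinh\eta/(2\sinh\eta_1\sinh\eta_2)$ on $[\eta_1-\eta_2,\eta_1+\eta_2]$, and for any function $f$
\begin{equation}
\Big\langle\frac{f(\eta)}{\sinh\eta}\Big\rangle=\frac1{\sinh\eta_1}\int_{-\eta_2}^{\eta_2}\frac{f(\eta_1+x)\,dx}{2\sinh\eta_2}.
\end{equation}
The right side is again a function of $\eta_1$ divided by $\sinh\eta_1$, so the step can be repeated. All our benchmarks satisfy $\eta_N\ge\eta_a+\eta_B$, and two steps give
\begin{equation}
\lambda=\frac{\pi\,\overline\Phi}{2\sinh\eta_N}\,\frac{\eta_a}{\sinh\eta_a}\,\frac{\eta_B}{\sinh\eta_B}.\label{eq:lambda}
\end{equation}
Here $\overline\Phi$ is the mean of $\Phi(\eta_N+x_a+x_B)$, with $x_a$ and $x_B$ independent and uniform on $[-\eta_a,\eta_a]$ and $[-\eta_B,\eta_B]$. Equation~\eqref{eq:lambda} is exact within the stated model.

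Table~\ref{tab:Phi} gives $\Phi$ from the midpoint rule with nodes $\theta=10^\circ,30^\circ,\dots,170^\circ$. For example, at $\eta=0.15$ the nine values of $r_2$ are 7.1, 21.4, 35.7, 49.9, 63.0, 72.8, 74.4, 59.8 and 23.7~cm. For the remaining average we interpolate the table linearly and use the two-point Gauss rule
\begin{equation}
\overline\Phi\simeq\tfrac12\sum_\pm\Phi\Big(\eta_N\pm\sqrt{(\eta_a^2+\eta_B^2)/3}\Big).
\end{equation}
Spot checks with more nodes change the results by 1--3\%.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccc|ccc}
$\eta$ & 1DV & TDV & $\eta$ & 1DV & TDV\\ \hline
0.05 & 4.2 & 11.1 & 0.30 & 25.3 & 29.1\\
0.10 & 13.2 & 20.1 & 0.40 & 23.8 & 25.8\\
0.15 & 20.1 & 26.3 & 0.50 & 23.5 & 23.6\\
0.20 & 23.4 & 28.9 & 0.60 & 23.0 & 21.3\\
0.25 & 24.8 & 29.5 & 0.70 & 22.7 & 19.2
\end{tabular}
\end{ruledtabular}
\caption{The function $\Phi(\eta)$ of Eq.~\eqref{eq:Phi}, in cm.}
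\label{tab:Phi}
\end{table}

\section{Numerical results}\label{sec:results}

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & & \multicolumn{2}{c}{$\lambda$ [cm]} & \multicolumn{3}{c}{Reach in $|V_{eN}|^2$} & \\
$m_a$ [GeV] & $m_N$ [GeV] & 1DV & TDV & 1DV & TDV, SL only & TDV, SL and L & Gain\\ \hline
4.2 & 2.00 & 113 & 130 & $1.1\times10^{-7}$ & $2.1\times10^{-8}$ & $1.4\times10^{-8}$ & 7.9\\
4.7 & 2.00 & 59 & 55 & $3.9\times10^{-7}$ & $8.9\times10^{-8}$ & $6.0\times10^{-8}$ & 6.5\\
4.7 & 2.10 & 73 & 75 & $2.6\times10^{-7}$ & $5.2\times10^{-8}$ & $3.5\times10^{-8}$ & 7.6\\
4.7 & 2.20 & 102 & 113 & $1.6\times10^{-7}$ & $2.7\times10^{-8}$ & $1.8\times10^{-8}$ & 8.8\\
4.7 & 2.30 & 170 & 210 & $8.1\times10^{-8}$ & $1.2\times10^{-8}$ & $7.8\times10^{-9}$ & 10.5\\
4.7 & 2.33 & 190 & 266 & $7.0\times10^{-8}$ & $8.6\times10^{-9}$ & $5.7\times10^{-9}$ & 12.2
\end{tabular}
\end{ruledtabular}
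\caption{Three-event reach (95\% confidence level without background) for 50~ab$^{-1}$ and $g^d_{3,2}/\Lambda=10^{-9}$~GeV$^{-1}$. The 1DV columns are our evaluation of the search of Ref.~\cite{WZL}. The gain is the ratio of the 1DV reach to the combined TDV reach.}
\label{tab:reach}
\end{table*}

Table~\ref{tab:reach} contains our main result. Its 1DV column also tests the calculation. Close to $m_N=m_a/2$ we find $(7\text{--}8)\times10^{-8}$, in agreement with the Monte-Carlo value slightly below $10^{-7}$ reported in Ref.~\cite{WZL}.

The TDV search lowers the reach by a factor of 6.5 to 12, and the SL region alone lowers it by a factor of 4.4 to 8.1. At the best benchmark, $(m_a,m_N)=(4.7,2.33)$~GeV, the gain is the product of 1.86 from neutral $B$ mesons, 4.67 from the decay channels and 1.40 from the acceptance. There, about 4~ab$^{-1}$ would match the 1DV search with 50~ab$^{-1}$.

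Most of this gain does not depend on the detector geometry or on the quadrature. For $m_a=4.7$~GeV and $m_N\ge2.31$~GeV, every sterile neutrino has
\begin{equation}
u_T\le\sinh(\eta_B+\eta_a+\eta_N)<\tfrac13 .
\end{equation}
Then $r>10$~cm implies $s>30$~cm, and the TDV region contains the 1DV region trajectory by trajectory. The ratio of the expected numbers of accepted vertices is at least $1.86\times4.52/0.99>8.4$. Each $N$ is accepted with probability below 0.06, so counting events with two accepted vertices only once costs less than 3\%. Hence
\begin{equation}
N_S^{\rm TDV}>8\,N_S^{\rm 1DV}\label{eq:pointwise}
\end{equation}
at these masses, for any lifetime and any position-dependent efficiency common to both searches. This is relevant because the model volume includes polar angles below $17^\circ$, which the real drift chamber does not cover. Removing them would weaken both absolute reaches but leave Eq.~\eqref{eq:pointwise} intact.

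We next vary three assumptions. The first is that $\epsilon$ does not depend on multiplicity. The widths of $N\to eH$ and $\tau\to\nu H$ are integrals of the same spectral functions, with weights $m^3(1-y)^2(1+2y)$ or $m^3(1-y)^2$. Here $m$ is the parent mass and $y=m_H^2/m^2$. Both functions of $y$ are decreasing, so for $m_N>m_\tau$
\begin{equation}
R_{eH}\ge\frac{m_\tau^2}{m_N^2}\,\frac{\text{Br}(\tau\to\nu H)}{\text{Br}(\tau\to e\nu\bar\nu)}.
\end{equation}
At $m_N=2.3$~GeV this gives 0.36, 0.30, 0.31 and 0.15 for $H=\pi$, $3\pi$, $\pi2\pi^0$ and $3\pi\pi^0$, where $\pi$ denotes a charged pion~\cite{PDG}. We also have $R_{e\rho}=0.91$ and $R_{\rm L}=1.52$. Keep only these channels and fix the $e\rho$ efficiency at 0.1. Let each extra pair of tracks cost a factor 0.7 and each $\pi^0$ a factor $\epsilon_0$, in the spirit of Ref.~\cite{Zhou}. The effective rate is then at least
\begin{equation}
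R_{\rm eff}=2.09/\epsilon_0+1.01+0.31\,\epsilon_0 .
\end{equation}
It equals 4.2 for $\epsilon_0=0.7$ and 8.1 for $\epsilon_0=0.3$, compared with the 4.5 we have used. The gain therefore does not rely on hard-to-reconstruct final states.

The second assumption is the time resolution. If $\sigma_t=100$~ps, the choice $s_0=60$~cm restores all the margins of Sec.~\ref{sec:search}. The same quadrature then gives $\lambda=238$~cm at the best benchmark, a loss of 10\%.

The third is the absence of background. With a large and well-known background of $b$ events, exclusion requires about $2\sqrt b$ signal events. At the best benchmark, $b=100$ would still give a reach of $4\times10^{-8}$. The TDV search stays ahead of a background-free 1DV search there up to $b\simeq300$.

Little room remains at this benchmark within the same detector model. Production is exhausted by the $K^+$ and $K^0$ modes, since $m_B-m_a<m_K+m_\pi$. Accepting every visible decay gives $R\simeq7.3$, and setting $r_1=0$ gives $\lambda=296$~cm. At $\epsilon=0.1$, no selection of tracker vertices can improve on Table~\ref{tab:reach} by more than $(7.3/4.53)(296/266)\simeq1.8$.

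Finally, a second vertex is not needed to measure the masses. Each TDV candidate gives $m_N$. If a prompt charged kaon is also present, then in the $\Upsilon(4S)$ frame
\begin{equation}
m_a^2=m_B^2+m_K^2-2E_BE_K+2\,\vec p_B\cdot\vec p_K ,
\end{equation}
with $E_B=5.29$~GeV and $|\vec p_B|=0.335$~GeV. Only the last term is unknown. Neglecting it, much as in the $B^+\to K^+\nu\bar\nu$ analysis~\cite{Knunu}, shifts $m_a$ by at most about $|\vec p_B||\vec p_K|/m_a$. For the correct kaon this is 23~MeV at $m_a=4.7$~GeV and 74~MeV at $m_a=4.2$~GeV.

\section{Summary and outlook}\label{sec:summary}

We have proposed a Belle~II search for $B\to Ka$, $a\to NN$ based on one timed displaced vertex. Equations~\eqref{eq:photon} and~\eqref{eq:gap} separate a fully reconstructed signal in time from neutral SM particles that come directly from the collision. Equation~\eqref{eq:mrec} separates the leptonic signal in mass from SM decays in flight. The search uses more than half of all sterile-neutrino decays and both kinds of $B$ meson.

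Under the detector model and event criterion of Ref.~\cite{WZL}, the reach extends to $|V_{eN}|^2\simeq6\times10^{-9}$. This is twelve times lower than before, and within a factor of two of the limit of that model. It remains a projection: the time resolution for displaced tracks, the efficiency and the instrumental backgrounds must be established by the experiment. Fully reconstructed $K_S$ and $\Lambda$ decays, whose vertex times follow from their momenta, offer a natural calibration sample.

The leptonic region also opens the case of mixing with $\nu_\tau$ only, to which the 1DV channels are almost blind. The neutral-current decays to $ee\nu$ and $\mu\mu\nu$ have $R=0.22$ after the dilepton-mass cut. Equation~\eqref{eq:reach} then gives $|V_{\tau N}|^2\simeq1.2\times10^{-7}$ at the best benchmark, again without background. More generally, Eq.~\eqref{eq:gap} uses only a mass above 2~GeV and a Lorentz factor below 1.53. It applies to any such particle that decays into charged leptons, photons and pions at a $B$ factory.

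\end{document}
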